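# The invariant factors of the sandpile group of regular and spherically symmetric trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $G(d,h)$ be the sandpile group of the ball of radius $h$ in the $d$-regular tree. Toumpakari computed its rank, exponent and order and asked for its full structure. We decompose $G(d,h)$ into cyclic groups and give a basis. We then remove the assumption of regularity. For every finite tree joined to a sink, we give a recursion from the leaves to the root that determines the sandpile group. For every spherically symmetric tree, we obtain all the invariant factors, in order, from an explicit insertion rule. For biregular trees we find a closed formula with at most $h+1$ different cyclic groups. No such formula exists in general: for a spherically symmetric ball of radius $h$, one Sylow subgroup can require $2^{\lceil h/2\rceil}-1$ different cyclic groups. The largest possible number of distinct invariant factors of such a ball is exactly $\lfloor 2^{h+2}/3\rfloor$.

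## 1 Introduction

In the Abelian Sandpile Model [2, 5], grains are placed on the vertices of a finite connected graph with a distinguished vertex, the sink. Any other vertex that holds at least as many grains as its degree may topple, sending one grain along each incident edge. The recurrent configurations form a finite abelian group, the *sandpile group*. It is isomorphic to the cokernel of the Laplacian with the row and column of the sink deleted [5], and we use only this description.

A finite subtree of an infinite tree gives such a graph when all edges leaving it are redirected to a sink. Let $G(d,h)$ be the group obtained from the ball of radius $h$ in the $d$-regular tree. Toumpakari [13] found its rank, exponent and order, and proved that its Sylow $p$-subgroups for $p\mid d-1$ are cyclic. She proposed the problem of determining the group completely, and conjectured a formula for the ranks of the Sylow subgroups.

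Levine [7] decomposed the sandpile group of a closely related tree, whose root has $d-1$ children and one edge to the sink. From this he obtained the quotient of $G(d,h)$ by the subgroup generated by the root, a subgroup of order $d(d-1)^h$. This proved Toumpakari's conjecture, with a missing factor $d-2$ restored, and it determines the Sylow $p$-subgroups for $p\nmid d(d-1)$. Neither paper gives the Sylow $p$-subgroups for $p\mid d$. Levine's splitting comes from averaging over automorphisms, and he showed that it can fail for a spherically symmetric tree with only two levels.

In this paper we first finish the determination of $G(d,h)$. This needs only a short argument on top of [13]. Most of the paper concerns trees that are not regular. We determine the group of every spherically symmetric tree, with no condition on the degrees or on the primes, and we show that the exponential length of the answer is unavoidable. The method is to count harmonic functions modulo every integer $N$, and it applies to arbitrary trees.

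Corrales and Valencia [4] described generators of the determinantal ideals of a tree in terms of its 2-matchings. This expresses the invariant factors through greatest common divisors over families of 2-matchings, and recovers some of the results of [7, 13]. Thick trees are studied in [3], and cones over trees in [8, 11].

Several of our ingredients have earlier sources. The isomorphism (12) below is Levine's [7, Theorem 3.3]. The divisibilities in Lemma 3.2 are a case of the interlacing theorem of Sá [10] and Thompson [12]. Elimination from the leaves to the root is well known over fields [6], and a recursion over $\mathbb F_2$ similar to that of Section 7 appears in [1]. The tridiagonal determinants $q_n$ below are familiar from the spectral theory of these trees [9].

## 2 Main results

Throughout, $h\ge1$. We write $\mathbb Z_n$ for $\mathbb Z/n\mathbb Z$ and $X^k$ for the direct sum of $k$ copies of $X$. As in [13], $\theta(d,n):=[(d-1)^n-1]/(d-2)$.

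**Theorem 2.1** *For all $d\ge3$,*

$$G(d,h)\simeq \mathbb Z_{d(d-1)^h\theta(d,h+1)}\ \oplus\ \mathbb Z_{\theta(d,h+1)}^{\,d-2}\ \oplus\ \bigoplus_{n=2}^{h}\mathbb Z_{\theta(d,n)}^{\,d(d-2)(d-1)^{h-n}}. \tag{1}$$

A basis realizing (1) is given in Section 6.

**Definition 2.2** An *augmented tree* is a finite rooted tree together with a sink. Each vertex is joined to the sink by any number of edges, and there is at least one such edge in total. We write $V$ for the vertex set of the tree, $C_i$ for the set of children of $i$, $\deg(i)$ for the degree of $i$ including sink edges, and $G$ for the sandpile group.

**Theorem 2.3** *Fix an augmented tree and an integer $N\ge1$. Working from the leaves to the root, put*

$$\ell_i:=\operatorname{lcm}\{o_j:j\in C_i\},\qquad z_i:=\deg(i)\,\ell_i-\sum_{j\in C_i}r_j\frac{\ell_i}{o_j},\qquad o_i:=\gcd\Big(z_i,\frac N{\ell_i}\Big),\qquad r_i:=\alpha_i\ell_i .$$

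*Here $\ell_i=1$ for a leaf, and $\alpha_i$ is any integer with $\alpha_iz_i\equiv o_i \pmod{N/\ell_i}$. Then*

$$|G/NG|=\prod_{i\in V}\frac{o_i}{\ell_i}. \tag{2}$$

**Note:** Taken over all prime powers $N$, these numbers determine $G$ (Lemma 3.1).

**Definition 2.4** Put $H:=h+1$. In a rooted tree of depth $h$, *level $n$* consists of the vertices at distance $H-n$ from the root. An augmented tree of depth $h$ is *spherically symmetric* if all vertices of level $n$ have the same degree $d_n$ and, for $n\ge2$, the same number $b_n\ge1$ of children.

**Notation:** For a spherically symmetric tree:

(i) $\lambda_n:=b_{n+1}\cdots b_H$ is the size of level $n$, and $\lambda_{H+1}:=0$. We put $\kappa_n:=\lambda_n-\lambda_{n+1}$. Level $n$ is *active* if $\kappa_n>0$, that is, if $n=H$ or $b_{n+1}\ge2$.

(ii) We put $K(k,k-2):=0$, $K(k,k-1):=1$, and
$$K(k,n):=d_nK(k,n-1)-b_nK(k,n-2)\qquad(1\le k\le n\le H).$$
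The value of $b_1$ is irrelevant here. We write $q_n:=K(1,n)$, which is a positive integer.

(iii) For integers $N\ge0$ we define recursively

$$s_n(N):=\gcd\Big(N,\ q_n,\ \frac{N}{s_k(N)}K(k+2,n)\ \ (1\le k<n)\Big). \tag{3}$$

In particular, $s_n(0)=q_n$.

**Theorem 2.5** *Consider any spherically symmetric augmented tree. Start with the list $(1,0)$. For each active level $n$, in increasing order, insert between every two consecutive entries $e,e'$ of the current list the number*

$$e\cdot\frac{s_n(e')}{s_n(e)}.$$

*The inserted numbers are positive integers, and each entry of the final list divides the next. Let $A_n$ be the direct sum of the groups $\mathbb Z_a$ over the numbers $a$ inserted at level $n$. Then*

$$G\simeq\bigoplus_{n\ \mathrm{active}}A_n^{\,\lambda_n-2\lambda_{n+1}}. \tag{4}$$

Thus the inserted entries, repeated with these multiplicities, are the invariant factors of $G$ in order, apart from entries equal to 1.

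**Example:** Let $(d_1,d_2,d_3)=(3,4,3)$ and $b_2=b_3=3$. Then $(q_1,q_2,q_3)=(3,9,18)$, and the successive lists are
$$(1,\mathbf 3,0),\qquad(1,\mathbf 1,3,\mathbf{27},0),\qquad(1,\mathbf 1,1,\mathbf 3,3,\mathbf 3,27,\mathbf{162},0).$$
The multiplicities are $3,1,1$, so $G\simeq\mathbb Z_3^5\oplus\mathbb Z_{27}\oplus\mathbb Z_{162}$.

We can also say exactly when the group has the form found by Levine.

**Theorem 2.6** *Consider a spherically symmetric augmented tree with $b_2,\dots,b_H\ge2$. Then $G\simeq\bigoplus_{n=1}^H\mathbb Z_{q_n}^{\kappa_n}$ if and only if $\gcd(q_n,b_{n+1})=1$ for all $1\le n<H$.*

The main theorem of [7] is the case $d_n=d$, $b_n=d-1$, in which $q_n=\theta(d,n+1)$.

**Definition 2.7** A *spherically symmetric ball* of radius $h$ is given by positive integers $b_1,\dots,b_H$, with $d_n=b_n+1$ for $n<H$ and $d_H=b_H$. It is the ball about the root of an infinite spherically symmetric tree, with the $b_1$ outgoing edges at each leaf redirected to the sink.

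**Theorem 2.8** *Let $a,c\ge2$. Consider the ball of radius $h$ in a biregular tree, with degree $a+1$ on odd levels and $c+1$ on even levels. Thus*
$$q_n=1+a+ac+a^2c+a^2c^2+\cdots\quad(n+1\text{ terms},\ n\le h),\qquad q_{h+1}=a\lambda_1.$$
*Put $\mu_n:=\kappa_n$ for $n<h$, $\mu_h:=d_H-2$ and $\mu_{h+1}:=0$. Then*

$$G\simeq\mathbb Z_{q_hq_{h+1}}\oplus\bigoplus_{\substack{1\le n\le h\\ n\ \mathrm{odd}}}\Big(\mathbb Z_{q_n}^{\,\mu_n-\mu_{n+1}}\oplus\mathbb Z_{q_nq_{n+1}}^{\,\mu_{n+1}}\Big). \tag{5}$$

Theorem 2.5 inserts up to $2^{h+1}-1$ numbers. Our last result shows that this is optimal up to a constant factor.

**Theorem 2.9**

(i) *Among spherically symmetric balls of radius $h$, the maximum number of distinct invariant factors of $G$ greater than 1 is exactly $\lfloor2^{h+2}/3\rfloor$.*

(ii) *For every prime $p$ there is a spherically symmetric ball of radius $h$ such that $\mathbb Z_{p^t}$ is a direct summand of $G$ for every $1\le t<2^{\lceil h/2\rceil}$.*

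In (ii), every decomposition of $G$ into cyclic groups uses at least $2^{\lceil h/2\rceil}-1$ different ones. So (1) and (5) have no extension to all spherically symmetric balls in which the number of different cyclic groups is polynomial in $h$.

## 3 Abelian groups: general theory

**Notation:** Let $X$ be a finitely generated abelian group, $p$ a prime and $t\ge1$. We put
$$\rho_{p,t}(X):=\log_p\frac{|X/p^tX|}{|X/p^{t-1}X|}.$$

**Lemma 3.1**

(i) *If $X\simeq\bigoplus_j\mathbb Z_{e_j}$ with $e_j\ge0$, then $\rho_{p,t}(X)$ is the number of $j$ with $p^t\mid e_j$. In particular, a finite group $X$ has exactly $\rho_{p,t}(X)-\rho_{p,t+1}(X)$ elementary divisors equal to $p^t$.*

(ii) *For finite $X$, the number of distinct invariant factors greater than 1 equals the number of distinct nonzero values of $\rho_{p,t}(X)$, taken over all $p$ and $t$.*

(iii) *If an element of $X$ has order $o$ in $X/p^{t-1}X$, then its order in $X/p^tX$ is $o$ or $po$.*

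**Proof:** Part (i) follows from $|X/NX|=\prod_j\gcd(N,e_j)$.

For (ii), let $e_1\mid\dots\mid e_k$ be the invariant factors and put $e_0:=1$. We have $e_{j-1}\ne e_j$ if and only if some $p^t$ divides $e_j$ but not $e_{j-1}$. By (i), this happens if and only if $k-j+1$ is a value of $\rho_{p,t}(X)$.

For (iii), the new order is a multiple of $o$, and $o\mathbf y\in p^{t-1}X$ implies $po\mathbf y\in p^tX$. $\square$

**Lemma 3.2** *Let $1=e_0\mid e_1\mid\dots\mid e_k$ be positive integers, let $e_{k+1}:=0$, and let $L:=\bigoplus_{j=1}^k\mathbb Z_{e_j}$. Let $A$ be a finite quotient of $\mathbb Z\oplus L$ by a cyclic subgroup. For $N\ge0$ put $s(N):=|A/NA|/|L/NL|$. Then $A\simeq\bigoplus_{j=0}^k\mathbb Z_{a_j}$, where*
$$a_j=e_j\frac{s(e_{j+1})}{s(e_j)}\qquad\text{and}\qquad e_j\mid a_j\mid e_{j+1}.$$

**Proof:** Since $A$ is generated by $k+1$ elements, $A\simeq\bigoplus_{j=0}^k\mathbb Z_{a_j}$ for some positive integers $a_0\mid\dots\mid a_k$. Write $M=\mathbb Z\oplus L$ and $A=M/\langle\mathbf y\rangle$. The ratio $|M/NM|/|A/NA|$ is the order of $\mathbf y$ in $M/NM$. By Lemma 3.1(iii), $\rho_{p,t}(M)-\rho_{p,t}(A)$ is 0 or 1. Therefore
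$$\rho_{p,t}(L)\le\rho_{p,t}(A)\le\rho_{p,t}(L)+1.$$
If $p^t\mid e_j$, then $\rho_{p,t}(A)\ge k-j+1$, so $p^t\mid a_j$. If $p^t\mid a_j$, then $\rho_{p,t}(L)\ge k-j$, so $p^t\mid e_{j+1}$. This proves the divisibilities. They give
$$s(e_j)=\prod_{i=0}^k\frac{\gcd(a_i,e_j)}{\gcd(e_i,e_j)}=\prod_{i<j}\frac{a_i}{e_i}\qquad(0\le j\le k+1),$$
and the formula for $a_j$ follows. $\square$

## 4 Preliminaries and notation

Fix an augmented tree and denote its root by 0. Let $\Delta$ be the $V\times V$ matrix with diagonal entries $\deg(i)$, entry $-1$ for adjacent vertices, and zeros elsewhere. It is positive definite, since the augmented graph is connected. Let $\{\mathbf x_i\}$ be the standard basis of $\mathbb Z^V$.

Let $V_i$ consist of $i$ and its descendants, and let $\Delta_i$ be the principal submatrix of $\Delta$ on $V_i$. The group $G_i:=\mathbb Z^{V_i}/\Delta_i\mathbb Z^{V_i}$ is finite, and $G_0=G$.

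**Definition 4.1** Fix $N\ge1$. Let $W_i$ be the set of pairs $(y,x)\in\mathbb Z^2$ for which some $\mathbf f\in\mathbb Z^{V_i}$ satisfies
$$\Delta_i\mathbf f\equiv y\,\mathbf x_i\quad\text{and}\quad f_i\equiv x\pmod N.$$

This is a lattice containing $N\mathbb Z^2$. One may think of $\mathbf f$ as a function that is harmonic modulo $N$ on $V_i$, with value $x$ at $i$ and value $y$ at the parent of $i$.

**Lemma 4.2** *Let $o$ be the order of $\mathbf x_i$ in $G_i/NG_i$. The first coordinates of the elements of $W_i$ form the group $o\mathbb Z$. Any element $(o,r)\in W_i$ forms a basis of $W_i$ together with $(0,N/o)$.*

**Proof:** The congruence $\Delta_i\mathbf f\equiv y\mathbf x_i$ is solvable if and only if $y\mathbf x_i=0$ in $G_i/NG_i$. This is the first assertion.

The solutions of $\Delta_i\mathbf f\equiv0$, taken modulo $N$, are the homomorphisms $G_i/NG_i\to\mathbb Z_N$. These are all the characters of $G_i/NG_i$. Their values at an element of order $o$ form the subgroup of order $o$ in $\mathbb Z_N$. So $(0,x)\in W_i$ if and only if $N/o$ divides $x$. $\square$

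Now suppose the tree is spherically symmetric, and let $i$ lie in level $n$. The matrix $\Delta_i$ preserves the space of vectors that are constant on levels. It acts there by a tridiagonal matrix with determinant $q_n$. Since $\Delta_i$ is positive definite, $q_n>0$.

For a spherically symmetric ball, the recurrence for $K$ gives

$$K(k,n)=1+b_k+b_kb_{k+1}+\dots+b_k\cdots b_n\quad(k-1\le n<H),\qquad K(k,H)=b_k\cdots b_H. \tag{6}$$

Let $v_p$ denote the $p$-adic valuation. For a fixed prime $p$ we put $u_n:=v_p(q_n)$ and $\sigma_n=\sigma_n(t):=v_p(s_n(p^t))$. Then (3) becomes

$$\sigma_n=\min\big\{t,\ u_n,\ t-\sigma_k+v_p(K(k+2,n))\ \ (1\le k<n)\big\}. \tag{7}$$

We call the entry indexed by $k$ in (3) or (7) the *$k$-th term*. Since $K(n+1,n)=1$, the $(n-1)$-th term of (7) is $t-\sigma_{n-1}$. Hence

$$\sigma_{n-1}+\sigma_n\le t\qquad(2\le n\le H). \tag{8}$$

## 5 Table of notation

**Trees**

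- $C_i$, $V_i$: the children of $i$; the vertex $i$ with its descendants.
- $H=h+1$: the level of the root. The leaves form level 1.
- $d_n$, $b_n$: the degree and the number of children of a vertex of level $n$.
- $\lambda_n$, $\kappa_n$: the size of level $n$; the difference $\lambda_n-\lambda_{n+1}$.

**Groups**

- $G$, $G_i$: the cokernels of $\Delta$ and $\Delta_i$.
- $W_i$: the lattice of Definition 4.1.
- $A_n$, $M_n$: see Theorem 2.5 and Definition 8.3.

**Functions**

- $K(k,n)$, $q_n$, $s_n(N)$: see Section 2.
- $u_n$, $\sigma_n(t)$: the $p$-adic valuations of $q_n$ and $s_n(p^t)$.
- $\rho_{p,t}$: see Section 3.

## 6 A basis of $G(d,h)$

In this section we prove Theorem 2.1. We write $\theta_n$ for $\theta(d,n)$ and $\bar{\mathbf x}_i$ for the image of $\mathbf x_i$ in $G(d,h)$. Note that $\theta_{n+1}-(d-1)\theta_n=1$.

We use four results of [13].

(a) If $j$ has depth $n$ and parent $i$, then $\theta_{h+2-n}\bar{\mathbf x}_j=\theta_{h+1-n}\bar{\mathbf x}_i$ (Lemma 7.1).

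(b) The order of $\bar{\mathbf x}_0$ is $d(d-1)^h$ (Proposition 7.2).

(c) If $j,j'$ are siblings of depth $n$, then $\bar{\mathbf x}_j-\bar{\mathbf x}_{j'}$ has order $\theta_{h+2-n}$ (Proposition 7.6).

(d) The two sides of (1) have the same order (Theorem 2.5).

**Definition 6.1** Choose a child $i'$ of every non-leaf vertex $i$, and a second child $0''\neq0'$ of the root. Let $\mathcal B$ consist of the element
$$\mathbf g:=\bar{\mathbf x}_0-(d-1)\bar{\mathbf x}_{0'}$$
and all differences $\bar{\mathbf x}_j-\bar{\mathbf x}_{i'}$ with $j\in C_i\setminus\{i',0''\}$.

**Lemma 6.2** *We have $\theta_{h+1}\mathbf g=\bar{\mathbf x}_0$, and $\mathcal B$ generates $G(d,h)$.*

**Proof:** By (a),

$$\theta_{h+1}\mathbf g=\big(\theta_{h+1}-(d-1)\theta_h\big)\bar{\mathbf x}_0=\bar{\mathbf x}_0. \tag{9}$$

Now work in the quotient of $G(d,h)$ by $\langle\mathcal B\rangle$. There $\bar{\mathbf x}_0=0$ by (9). Since $\theta_n$ is prime to $d-1$ for $n\geq1$, (a) shows that for $j\in C_i$,

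$$\bar{\mathbf x}_i=0\ \text{ and }\ (d-1)\bar{\mathbf x}_j=0\quad\Longrightarrow\quad\bar{\mathbf x}_j=0. \tag{10}$$

As $\mathbf g=0$, this gives $\bar{\mathbf x}_{0'}=0$. Hence $\bar{\mathbf x}_j=0$ for all $j\in C_0\setminus\{0''\}$. The relation at the root then gives $\bar{\mathbf x}_{0''}=0$.

Let $i\ne0$ be a non-leaf vertex, and suppose that the generators at $i$ and at its parent vanish. The generators at the $d-1$ children of $i$ are equal. So the relation at $i$ reads $(d-1)\bar{\mathbf x}_{i'}=0$, and they all vanish by (10). By induction on the depth, the quotient is trivial. $\square$

**Proof of Theorem 2.1:** By (9) and (b), the order of $\mathbf g$ divides $d(d-1)^h\theta_{h+1}$. The family $\mathcal B$ contains $d-2$ differences of depth 1, and $d(d-2)(d-1)^{n-2}$ differences of depth $n$ for $2\le n\le h$. By (c) and Lemma 6.2, sending the standard generators to the members of $\mathcal B$ defines a surjection from the right side of (1) onto $G(d,h)$. By (d) it is an isomorphism. $\square$

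## 7 The elementary divisors for an arbitrary tree

**Proof of Theorem 2.3:** We show by induction from the leaves that $o_i$ is the order of $\mathbf x_i$ in $G_i/NG_i$ and that $(o_i,r_i)\in W_i$.

Restrict the vector $\mathbf f$ of Definition 4.1 to the sets $V_j$, $j\in C_i$. We see that $(y,x)\in W_i$ if and only if there are integers $x_j$ with
$$(x,x_j)\in W_j\quad(j\in C_i),\qquad y\equiv\deg(i)\,x-\sum_{j\in C_i}x_j\pmod N.$$
By the inductive hypothesis and Lemma 4.2, $W_j$ has the basis $(o_j,r_j)$, $(0,N/o_j)$. So the conditions $(x,x_j)\in W_j$ say that $x=m\ell_i$ for an integer $m$, and that
$$x_j\in m\,r_j\frac{\ell_i}{o_j}+\frac{N}{o_j}\mathbb Z.$$
The greatest common divisor of $N$ and the numbers $N/o_j$ is $N/\ell_i$. Therefore

$$W_i=\mathbb Z\,(z_i,\ell_i)+\mathbb Z\,(N/\ell_i,0). \tag{11}$$

This includes the case of a leaf. By Lemma 4.2, the order of $\mathbf x_i$ is $\gcd(z_i,N/\ell_i)=o_i$. By (11), $(o_i,\alpha_i\ell_i)\in W_i$. The induction is complete.

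Setting $\mathbf x_i=0$ in the presentation of $G_i$ gives

$$G_i/\langle\mathbf x_i\rangle\simeq\Big(\bigoplus_{j\in C_i}G_j\Big)\Big/\big\langle(\mathbf x_j)_{j\in C_i}\big\rangle. \tag{12}$$

Reduce both sides modulo $N$. The element $(\mathbf x_j)_{j\in C_i}$ has order $\ell_i$ in $\bigoplus_jG_j/NG_j$, so
$$|G_i/NG_i|=\frac{o_i}{\ell_i}\prod_{j\in C_i}|G_j/NG_j|.$$
Formula (2) follows by induction. $\square$

## 8 The invariant factors for a spherically symmetric tree

In this section the tree is spherically symmetric. We prove Theorems 2.5 and 2.6.

**Proposition 8.1** *Let $N\ge1$. For $i$ in level $n$, the order of $\mathbf x_i$ in $G_i/NG_i$ is $s_n(N)$. In (3) we may omit any set of terms whose indices $k$ satisfy $\gcd(b_{k+1},N)=1$. Moreover,*

$$|G/NG|=\prod_{n=1}^Hs_n(N)^{\kappa_n}. \tag{13}$$

**Proof:** The lattice $W_i$ and the order $o_i$ depend only on the level $n$ of $i$. Denote them by $W^{(n)}$ and $o^{(n)}$. We may also choose the numbers $r_i$ to be constant on levels.

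Let $T_n(y,x):=(d_ny-b_nx,\,y)$, and write $o=o^{(n)}$. Let $(o,r)$, $(0,N/o)$ be the basis of $W^{(n)}$. By (11), the lattice $W^{(n+1)}$ is spanned by $T_{n+1}(o,r)$ and $(N/o,0)$. Also $T_{n+1}(0,N/o)=-b_{n+1}(N/o,0)$. Hence
$$W^{(n+1)}=T_{n+1}W^{(n)}+N\mathbb Z^2+\mathbb Z\,(N/o,0),$$
and the last summand is redundant if $\gcd(b_{n+1},N)=1$.

Put $\mathbf w(k,n):=(K(k,n),K(k,n-1))$. Then $\mathbf w(n+1,n)=(1,0)$ and $T_{n+1}\mathbf w(k,n)=\mathbf w(k,n+1)$. Starting from $W^{(1)}=N\mathbb Z^2+\mathbb Z\,\mathbf w(1,1)$, we obtain
$$W^{(n)}=N\mathbb Z^2+\mathbb Z\,\mathbf w(1,n)+\sum_{1\le k<n}\mathbb Z\,\frac N{o^{(k)}}\,\mathbf w(k+2,n),$$
where any indices $k$ with $\gcd(b_{k+1},N)=1$ may be left out. Taking first coordinates shows that the numbers $o^{(n)}$ satisfy the recursion (3), with or without these terms. This proves the first two assertions.

Finally, (2) gives $|G/NG|=\prod_n(s_n(N)/s_{n-1}(N))^{\lambda_n}$ with $s_0(N):=1$. This is (13). $\square$

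**Corollary 8.2** *In (7) it suffices to keep the terms with indices $k$ such that $p$ divides both $b_{k+1}$ and $q_k$.*

**Proof:** The terms with $p\nmid b_{k+1}$ are covered by Proposition 8.1. If $p\nmid q_k$, then $\sigma_k=0$, so the $k$-th term is at least $t$. $\square$

**Proof of Theorem 2.6:** All $\kappa_n$ are positive, and $\sigma_n\le\min(t,u_n)$. By (13) and Lemma 3.1(i), the isomorphism holds if and only if $\sigma_n=\min(t,u_n)$ for all $n,p,t$.

If all $\gcd(q_n,b_{n+1})=1$, this equality follows from Corollary 8.2. Conversely, suppose that $p$ divides $q_n$ and $b_{n+1}$. Then $p$ divides $q_{n+1}=d_{n+1}q_n-b_{n+1}q_{n-1}$. By (8) with $t=1$, the equality fails at $n$ or at $n+1$. $\square$

To pass from (13) to the invariant factors, we realize each function $s_n$ in the form required by Lemma 3.2.

**Definition 8.3** Let $i$ lie in level $n$. Let $M_n$ be the quotient of $\mathbb Z^{V_i}$ by all rows of $\Delta_i$ except row $i$. Let $\xi_n$ and $\eta_n$ be the images in $M_n$ of $\mathbf x_i$ and of row $i$, respectively. Thus $M_n/\langle\eta_n\rangle=G_i$.

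**Lemma 8.4** *For $N\ge1$, the order of $\eta_n$ in $M_n/NM_n$ is $N/s_n(N)$.*

**Proof:** The characters $M_n/NM_n\to\mathbb Z_N$ are the vectors $\mathbf f$ modulo $N$ such that $\Delta_i\mathbf f\equiv y\mathbf x_i$ for some $y$. The value of such a character at $\eta_n$ is $y$. By Lemma 4.2 and Proposition 8.1, these values form a group of order $N/s_n(N)$. $\square$

**Lemma 8.5** *Each $M_n$ has a direct summand $M_n'$ containing $\xi_n$ and $\eta_n$, such that $M_1'=\mathbb Z$ and*
$$M'_{n+1}\simeq\begin{cases}M_n'&\text{if }b_{n+1}=1,\\ M_n'\oplus M_n'/\langle\eta_n\rangle&\text{if }b_{n+1}\ge2.\end{cases}$$

**Proof:** Take $M_1'=M_1=\mathbb Z$. Suppose that $M_n=M_n'\oplus M_n''$ with $\xi_n,\eta_n\in M_n'$, and put $b:=b_{n+1}$.

Let $i$ lie in level $n+1$. The relation at a child of $i$ identifies $\mathbf x_i$ with the copy of $\eta_n$ belonging to that child. Hence $M_{n+1}=M_n^b/R$, where
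$$R:=\{(m_1\eta_n,\dots,m_b\eta_n):m_j\in\mathbb Z,\ m_1+\dots+m_b=0\},$$
and
$$\xi_{n+1}=(\eta_n,0,\dots,0),\qquad\eta_{n+1}=d_{n+1}\xi_{n+1}-(\xi_n,\dots,\xi_n).$$
So $(M_n')^b/R$ is a direct summand of $M_{n+1}$ containing $\xi_{n+1}$ and $\eta_{n+1}$. If $b=1$ we are done.

If $b\ge2$, apply to $(M_n')^b$ the automorphism
$$(w_1,\dots,w_b)\mapsto(w_1+\dots+w_b,\ w_2,\ w_3-w_2,\ \dots,\ w_b-w_2).$$
It maps $R$ onto $0\oplus\langle\eta_n\rangle^{b-1}$. Therefore
$$(M_n')^b/R\simeq M_n'\oplus(M_n'/\langle\eta_n\rangle)^{b-1}.$$
The automorphism fixes $(\eta_n,0,\dots,0)$ and sends $(\xi_n,\dots,\xi_n)$ to $(b\xi_n,\xi_n,0,\dots,0)$. So $\xi_{n+1}$ and $\eta_{n+1}$ lie in the sum of the first two summands. We take this sum as $M'_{n+1}$. $\square$

**Proof of Theorem 2.5:** Put $L_n:=\bigoplus A_k$, the sum over active $k<n$. We prove by induction on $n$ that the list obtained from the levels below $n$ is a divisibility chain whose interior entries are positive integers, and that $M_n'\simeq\mathbb Z\oplus L_n$. This is clear for $n=1$. If level $n$ is not active, the step to $n+1$ is immediate from Lemma 8.5.

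Let level $n$ be active, and put $A:=M_n'/\langle\eta_n\rangle$. This group is finite, being a direct summand of $G_i$. Since $M_n'$ is a direct summand of $M_n$, Lemma 8.4 gives

$$|A/NA|=\frac{|M_n'/NM_n'|}{N/s_n(N)}=s_n(N)\,|L_n/NL_n|\qquad(N\ge1). \tag{14}$$

Take $N$ divisible by $|A|$, $|L_n|$ and $q_1\cdots q_n$. Since $s_k(N)\mid q_k$, formula (3) gives $s_n(N)=q_n$. Hence $|A|=q_n|L_n|$, so (14) also holds for $N=0$.

Now apply Lemma 3.2 to the current list. It shows that the numbers inserted at level $n$ are positive integers, that the new list is a divisibility chain, and that $A\simeq A_n$. If $n<H$, Lemma 8.5 gives $M'_{n+1}\simeq\mathbb Z\oplus L_{n+1}$. The induction is complete.

By (13) and (14),
$$|G/NG|=\prod_{n\ \mathrm{active}}\left(\frac{|A_n/NA_n|}{|L_n/NL_n|}\right)^{\kappa_n}.$$
The total exponent of $|A_k/NA_k|$ on the right is $\kappa_k-\sum_{n>k}\kappa_n=\lambda_k-2\lambda_{k+1}$, which is nonnegative for active $k$. Thus the two sides of (4) have quotients of the same order modulo every $N$. They are isomorphic by Lemma 3.1(i). $\square$

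## 9 The sandpile group of a biregular tree

In this section we prove Theorem 2.8. For $n\le h$ we have $b_n=a$ if $n$ is odd and $b_n=c$ if $n$ is even. At the root, $b_H=a+1$ if $H$ is odd and $b_H=c+1$ if $H$ is even.

**Lemma 9.1** *For every prime $p$ and every $t\ge0$:*

(i) *$\sigma_n=\min(t,u_n)$ for odd $n\le h$;*

(ii) *$\sigma_{n-1}+\sigma_n=\min(t,u_{n-1}+u_n)$ for even $n\le h$ and for $n=H$.*

**Proof:** The identity in (ii) follows at once whenever

$$\sigma_{n-1}=\min(t,u_{n-1})\quad\text{and}\quad\sigma_n=\min(u_n,\,t-\sigma_{n-1}). \tag{15}$$

*Case 1: $p\mid a$ or $p\nmid ac$.* If $p\mid a$, then $q_k\equiv1\pmod p$ for $k\le h$. If $p\nmid ac$, then $p\nmid b_{k+1}$ for $k<h$. In both situations Corollary 8.2 removes all terms with $k<h$. So $\sigma_n=\min(t,u_n)$ for $n\le h$, and $\sigma_H=\min(u_H,t-\sigma_h)$. Together with (8), this gives (i), and gives (15) for all $2\le n\le H$.

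*Case 2: $p\mid c$ and $p\nmid a$.* Put $u:=v_p(a+1)$. Corollary 8.2 removes the terms with even $k<h$. For odd $j\le n\le h$ with $n$ odd, formula (6) gives
$$K(j,n)=(1+a)\big(1+ac+\dots+(ac)^{(n-j)/2}\big),$$
which has valuation $u$. Thus $u_n=u$ for odd $n\le h$. For such $n$, each remaining term of (7) equals $t-\sigma_k+u\ge u$. So $\sigma_n=\min(t,u)$, which is (i).

Let $n\le H$ be even. All remaining terms have $k$ odd, so they share the value $\sigma_k=\min(t,u)$. The least of them is therefore the one with $k=n-1$, and (15) holds.

Finally let $n=H$ be odd. For odd $k<h$, the number $K(k+2,H)$ is divisible by $b_H=a+1$, so the $k$-th term is at least $t$. Hence $\sigma_H=\min(u_H,t-\sigma_h)$. Since $h$ is even, we already know that $\sigma_h=\min(u_h,t-\min(t,u))$. Therefore
$$\sigma_h+\sigma_H=\min\{t,\ u_h+u_H,\ t-\min(t,u)+u_H\}.$$
The last entry is at least $t$, because $u_H\ge u$. $\square$

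**Proof of Theorem 2.8:** We have $\kappa_H=1$ and $\kappa_h=\mu_h+1$. So (13) can be written as
$$|G/NG|=s_hs_H\prod_{\substack{n\le h\\ n\ \mathrm{odd}}}s_n^{\,\mu_n-\mu_{n+1}}(s_ns_{n+1})^{\mu_{n+1}},\qquad s_n=s_n(N).$$
The exponents are nonnegative, since $\kappa_n\ge\lambda_{n+1}\ge\kappa_{n+1}$ and $d_H\geq 3$. For a prime power $N$, Lemma 9.1 shows that this product is the order of the quotient modulo $N$ of the right side of (5). Lemma 3.1(i) completes the proof. $\square$

## 10 The number of distinct invariant factors

In this section we prove Theorem 2.9. The tree is a spherically symmetric ball.

**Notation:** For a prime $p$ and $t\ge1$, let $\omega(p,t)$ be the word with letters
$$\omega_n:=\sigma_n(t)-\sigma_n(t-1)\qquad(1\le n\le H).$$
By Proposition 8.1 and Lemma 3.1(iii), it is a binary word. The *weight* of a binary word $w$ of length $H$ is $\sum_n\kappa_nw_n$.

By (13),

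$$\rho_{p,t}(G)\text{ is the weight of }\omega(p,t). \tag{16}$$

For $n<H$ we have $\kappa_n=(b_{n+1}-1)\sum_{k>n}\kappa_k$. So the weight is weakly increasing in the lexicographic order if $b_2,\dots,b_H\ge2$. It is strictly increasing if $b_2,\dots,b_H\ge3$.

**Proposition 10.1** *The group $G$ has at most $\lfloor2^{H+1}/3\rfloor$ distinct invariant factors greater than 1.*

**Proof:** By Lemma 3.1(ii), we must count the nonzero values of $\rho_{p,t}(G)$. If some $\kappa_n$ vanishes, there are at most $2^{H-1}-1$ nonzero weights, and we are done. So assume that $b_2,\dots,b_H\ge2$.

Let $w^*:=1010\cdots$ be the alternating word of length $H$. By (8), the word $\omega(p,1)$ has no two adjacent ones, so $\omega(p,1)\le w^*$. Hence $\rho_{p,t}(G)\le\rho_{p,1}(G)$ is at most the weight of $w^*$. By monotonicity, $\rho_{p,t}(G)$ is then the weight of some word $w\le w^*$. The word $w^*$ is the binary expansion of $\lfloor2^{H+1}/3\rfloor$, so that is the number of nonzero words $w\le w^*$. $\square$

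For the lower bounds we construct balls with prescribed words.

**Lemma 10.2** *Let $1\le k<n\le H$. Suppose that $p^t\mid b_{k+1}$ and $p\nmid b_{k+2}\cdots b_n$. Then*
$$\sigma_n=\begin{cases}\min\{\sigma_k,\ t-\sigma_k+v_p(K(k+2,n))\}&\text{if }n<H,\\ t-\sigma_k&\text{if }n=H.\end{cases}$$

**Proof:** Put $N=p^t$. By Proposition 8.1, we may omit from (3) the terms with index greater than $k$.

If $n<H$, then (6) gives $K(j,n)\equiv K(j,k)\pmod N$ for all $j\le k+1$. So the greatest common divisor of $N$, $q_n$ and the terms with index less than $k$ is $s_k(N)$.

If $n=H$, then (6) gives $N\mid K(j,H)$ for all $j\le k+1$, and $p\nmid K(k+2,H)$. So $s_H(N)=N/s_k(N)$. $\square$

**Lemma 10.3** *Let $-1=n_0<n_1<\dots<n_m<H$, where $m\ge0$ and none of the numbers $n_i-n_{i-1}-1$ is divisible by $p$. Let $\tau,c_1,\dots,c_m$ be positive integers. Suppose that, modulo $p^\tau$,*

$$b_{n_i}\equiv p^{c_i}-(n_i-n_{i-1}-1),\quad b_{n_i+1}\equiv0\quad(1\le i\le m),\qquad b_n\equiv1\ \text{ for all other }n. \tag{17}$$

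*Put $g_0(t):=t$ and $g_i(t):=\min\{g_{i-1}(t),\,2c_i-g_{i-1}(t)\}$. Put $n_{m+1}:=H+1$. Then the following hold for $0\le t\le\tau$.*

(i) *$2\sigma_{n_i}(t)=t+g_i(t)$ for $1\le i\le m$.*

(ii) *If $p>H$, then $\sigma_n(t)=0$ for $1\le n<n_1$.*

(iii) *If $p>H$, $1\le i\le m$ and $g_i(t)\ge0$, then $\sigma_n(t)=t-\sigma_{n_i}(t)$ for $n_i<n<n_{i+1}$.*

**Proof:** The hypothesis implies $n_i-n_{i-1}\ge2$, so the conditions (17) are consistent. The only $b_n$ divisible by $p$ are the $b_{n_i+1}$ with $i\geq1$. By (6), modulo $p^\tau$,
$$K(n_i+2,n)\equiv n-n_i\quad\big(n_i<n<\min(n_{i+1},H)\big),\qquad K(n_{i-1}+2,n_i)\equiv p^{c_i}\quad(1\le i\le m).$$

By Corollary 8.2, $\sigma_{n_1}=\min(t,c_1)$. For $i\ge2$, Lemma 10.2 gives
$$\sigma_{n_i}=\min\{\sigma_{n_{i-1}},\ t-\sigma_{n_{i-1}}+c_i\}.$$
Part (i) follows by induction.

In (ii), $q_n$ is congruent modulo $p$ to $n+1$ if $n<H$, and to 1 if $n=H$. So $p\nmid q_n$.

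In (iii), the case $n=H$ is immediate from Lemma 10.2. For $n<H$ that lemma gives $\sigma_n=\min(\sigma_{n_i},t-\sigma_{n_i})$. By (i), the second entry is the minimum when $g_i(t)\ge0$. $\square$

**Definition 10.4** A *block* is a word $10\cdots0$ or $01\cdots1$ of length at least 2. A word is *admissible* if it consists of a string of zeros followed by a sequence of blocks. Either part may be empty.

**Lemma 10.5** *Let $w$ be an admissible word of length $H$, and let $p>H$ be a prime. The residues of $b_1,\dots,b_H$ modulo $p^{H+1}$ can be prescribed so as to force $\omega(p,H+1)=w$.*

**Proof:** Put $\tau:=H+1$. Let $n_1<\dots<n_m$ be the positions at which the blocks begin. Then $n_m<H$, $m\le H/2$, and $1\le n_i-n_{i-1}-1<p$. We choose $c_1,\dots,c_m$ successively so that
$$g_i(\tau)-g_i(\tau-1)=2w_{n_i}-1.$$

Suppose that $g_{i-1}$ takes the values $\gamma$ and $\gamma+1$, in some order, at $\tau-1$ and $\tau$. For $i=1$ this holds with $\gamma=H$. The choice $c_i=\gamma+1$ leaves both values unchanged. The choice $c_i=\gamma$ keeps $\gamma$ and replaces $\gamma+1$ by $\gamma-1$, so it reverses the sign of the difference. Hence one of the two choices works. Each step lowers $\gamma$ by at most 1, so all these values and all $c_i$ are positive.

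Now impose (17) and apply Lemma 10.3 at $t=\tau-1$ and $t=\tau$. Part (ii) gives the initial zeros of $w$. Part (i) gives $\omega_{n_i}=w_{n_i}$. Part (iii) gives $\omega_n=1-w_{n_i}$ on the rest of the $i$-th block. $\square$

**Proof of Theorem 2.9(i):** The upper bound is Proposition 10.1.

An admissible word has a unique factorization. Indeed, if it is not constant, its last block must be its final maximal run of equal letters together with the preceding letter. So the number of admissible words of length $H$ is the coefficient of $x^H$ in
$$\frac1{1-x}\Big(1-\frac{2x^2}{1-x}\Big)^{-1}=\frac1{(1+x)(1-2x)},$$
namely $(2^{H+1}+(-1)^H)/3$. The number of nonzero admissible words is therefore $\lfloor2^{H+1}/3\rfloor$ if $H$ is even, and one less if $H$ is odd.

For odd $H$ the word $w^*=10\cdots101$ is not admissible, since removing blocks $01$ from the right leaves the word $1$. It can be forced as follows. Take a prime $p$, and impose $b_n\equiv-1\pmod p$ for $n<H$ and $b_H\equiv0\pmod p$. By (6), $p\mid q_n$ exactly for odd $n$. As $h$ is even, $p$ never divides both $q_k$ and $b_{k+1}$. So Corollary 8.2 gives $\omega(p,1)=w^*$.

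We now have $\lfloor2^{H+1}/3\rfloor$ nonzero words. Assign to them distinct primes greater than $H$. By the Chinese Remainder Theorem, there are $b_1,\dots,b_H\ge3$ satisfying the congruences for all these words at once. The words have distinct nonzero weights. By (16) and Lemma 3.1(ii), the group $G$ has at least $\lfloor2^{H+1}/3\rfloor=\lfloor2^{h+2}/3\rfloor$ distinct invariant factors greater than 1. $\square$

**Proof of Theorem 2.9(ii):** Put $m:=\lceil h/2\rceil$, $n_i:=2i-1$, $c_i:=2^{m-i}$ and $\tau:=2^m$. Then $n_m<H$ and $n_i-n_{i-1}-1=1$, so Lemma 10.3(i) applies to every prime $p$. Choose $b_1,\dots,b_H\ge3$ satisfying (17).

For $0\le t\le\tau$, induction on $i$ shows that $g_i(t)$ is the distance from $t$ to the nearest multiple of $2^{m-i+1}$. Thus $g_m(t)$ is 1 for odd $t$ and 0 for even $t$. By Lemma 10.3(i), the letter of $\omega(p,t)$ in position $n_m$ is also 1 for odd $t$ and 0 for even $t$, for $1\le t\le\tau$.

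So for $1\le t<2^m$ the words $\omega(p,t)$ and $\omega(p,t+1)$ differ, and hence so do their weights. By (16) and Lemma 3.1(i), $\mathbb Z_{p^t}$ is a direct summand of $G$. $\square$

## 11 Questions for further study

Fix a prime $p$, and consider the maximum number of distinct elementary divisors of the Sylow $p$-subgroup among spherically symmetric balls of radius $h$. By Theorem 2.9 it lies between $2^{\lceil h/2\rceil}-1$ and $\lfloor2^{h+2}/3\rfloor$. We have not determined its exponential growth rate.

The balls constructed in Section 10 have very large degrees. If the degrees are bounded, is $G$ always a direct sum of cyclic groups of polynomially many different orders, as a function of $h$?
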